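\documentclass[aps,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\begin{document}

\title{Averaged and single-sample persistence of a random walker in a quenched power law correlated velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Brownian particle in one longitudinal and $d$ transverse dimensions, advected by a frozen Gaussian shear flow with covariance $(a+|y_1-y_2|)^{-\alpha}$. From an analogy with fractional Brownian motion, Roy and Das predicted that the disorder averaged persistence probability has exponent $\theta=\min(1/2,\alpha/4,d/4)$. We prove that, for all $d$ and $\alpha$, this probability is of exact order $\sqrt{C(t)}/t$, where $C(t)$ is the mean square displacement. This determines the logarithms on the marginal lines. For a walker starting close to the wall we also obtain the amplitude. We then prove that in almost every single velocity field the persistence probability is at most $t^{-1/2+o(1)}$. Whenever $\theta<1/2$, the averaged law is therefore produced by rare samples.
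\end{abstract}

\maketitle

\section{Introduction}

A frozen random flow can make a Brownian particle super-diffusive. The standard example is the Matheron-de Marsily (MdM) model of layered rock \cite{MM}, in which the particle diffuses across the layers and is carried along each layer at a random velocity. Its persistence probability is the probability that it has not reached a given wall by time $t$.

For short-range disorder, the exponent of the averaged persistence probability was predicted by Redner \cite{Red} and Majumdar \cite{Maj}. Roy and Das \cite{RD} treated power law correlations. They found the Hurst exponent $H=\max(1/2,1-\alpha/4,1-d/4)$ from the two-time correlation function, and then applied the law $\theta=1-H$ of fractional Brownian motion (fBm). That law is a theorem for Gaussian fBm \cite{Mol}, where even the asymptotic constant is now known to exist \cite{Mon,HN}. The MdM walker is not Gaussian, however, and these results do not apply to it.

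The closest rigorous results concern uncorrelated layers. For a white noise velocity in $d=1$, the exponent was proved up to logarithmic factors in \cite{CGPS,CGW}. Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} compared persistence with the expected maximum for general sequences with stationary increments. They obtain the exact order for bounded steps, and treat a lattice MdM model with independent layers. For unbounded steps their lower bound loses a factor, which is $\sqrt{\ln t}$ for Gaussian sequences. All these results are averaged over the disorder. We know of no earlier result on the persistence exponent in a fixed typical MdM sample.

In this paper we determine the averaged persistence for the whole power law family, with no logarithmic loss. We also show that the enhancement of persistence by super-diffusion is absent in almost every sample.

The link with the expected maximum is taken from \cite{Mol,AGP}, and the idea of conditioning on the transverse path from \cite{CGPS,CGW}. We add an exact identity for the distance to the running maximum, and a bound on the velocity felt by a surviving walker. For a single sample we use the fact that the past and the future of the walker see opposite velocity fields.

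\section{Model and main results}

Let $y$ be a standard Brownian motion in $\mathbb R^d$, $d\ge1$, and $B$ a standard one-dimensional Brownian motion. Let $v$ be a centred stationary Gaussian field with covariance
\be
R(z)=(a+|z|)^{-\alpha},\qquad a,\alpha>0 .
\ee
The three are independent. The longitudinal coordinate and its maximum are
\be
x(t)=B(t)+\int_0^t v(y(s))\,ds,\qquad M(t)=\max_{0\le s\le t}x(s).
\ee
We write $\P^v$ for the thermal probability at fixed $v$, and $\P,\E$ for the average over both noise and disorder. For a wall at distance $b>0$, the single-sample and averaged persistence probabilities are
\be
p_v(t;b)=\P^v(M(t)<b),\qquad P(t;b)=\P(M(t)<b).
\ee
Put $C(t)=\E x(t)^2$, $\beta=\min(\alpha,d)$ and $H=\max(1/2,1-\beta/4)$. The function $m(t)=\E M(t)$ turns out to be concave, and we call its right derivative $J(t)$. The notation $f\lesssim g$ means that $f\le cg$ with a constant depending only on the fixed parameters, and $f\asymp g$ means that this holds both ways.

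The amplitude involves the scaling limit $\Delta$ of $x$. If $H=1/2$, $\Delta$ is Brownian motion. If $H>1/2$, it is, given $y$, a centred Gaussian process with covariance proportional to
\be
\int_0^s\!\!\int_0^u|y(s')-y(u')|^{-\alpha}du'ds'\quad(\alpha<\min(d,2)),\qquad
\int L_s(z)L_u(z)\,dz\quad(d=1\le\alpha).
\label{lim}
\ee
Here $L$ is the local time of $y$, and we normalize so that $\E\Delta(1)^2=1$. Let $\mu=\E\max_{s\le1}\Delta(s)$. For $H=1/2$, $\mu=\sqrt{2/\pi}$.

\medskip
\noindent{\bf Theorem 1 (disorder average).} {\it For all $d$ and $\alpha$,
\be
J(t)\sim H\mu\,\sqrt{C(t)}/t\qquad(t\to\infty).
\label{J}
\ee
There is a constant $c=c(d,\alpha,a)$ such that
\begin{align}
P(t;b)&\le 2b\,J(t) &&(t>0,\ b>0),\label{up}\\
P(t;b)&\ge 2b\,\big[J(t+b)-c\sqrt b\,J(t)\big] &&(t\ge1,\ 0<b\le1).\label{low}
\end{align}
Consequently $P(t;b)\asymp\sqrt{C(t)}/t$ as $t\to\infty$, for every fixed $b>0$. Moreover, for $t\ge1$,
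\be
\lim_{b\to0}\frac{P(t;b)}{b}=2J(t)\sim 2H\mu\,\frac{\sqrt{C(t)}}{t}.
\label{amp}
\ee}

With $\kappa=a^{2-\alpha}/[(\alpha-1)(\alpha-2)]$, the regimes are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
regime & $C(t)\sim$ & $P(t;b)\asymp$\\ \hline
$\alpha<\min(d,2)$ & $\E|y(1)|^{-\alpha}\;t^{2-\alpha/2}/[H(2H-1)]$ & $t^{-\alpha/4}$\\
$\alpha=d=1$ & $\frac{8}{3\sqrt{2\pi}}\,t^{3/2}\ln t$ & $t^{-1/4}(\ln t)^{1/2}$\\
$d=1<\alpha$ & $\frac{16\,a^{1-\alpha}}{3\sqrt{2\pi}(\alpha-1)}\,t^{3/2}$ & $t^{-1/4}$\\
$\alpha=2<d$ & $\frac{2}{d-2}\,t\ln t$ & $t^{-1/2}(\ln t)^{1/2}$\\
$d=2<\alpha$ & $2\kappa\, t\ln t$ & $t^{-1/2}(\ln t)^{1/2}$\\
$\alpha=d=2$ & $\frac12\,t(\ln t)^2$ & $t^{-1/2}\ln t$\\
$\alpha>2,\ d>2$ & $\big(1+\frac{4\kappa}{d-2}\big)\,t$ & $t^{-1/2}$
\end{tabular}
\end{center}
The growth rates of $C$ agree with \cite{RD}. The last column proves the exponent predicted there and gives its logarithmic corrections.

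\medskip
\noindent{\bf Theorem 2 (single sample).} {\it For all $d$, $\alpha$ and $b>0$, and almost every $v$,
\be
\limsup_{t\to\infty}\frac{\ln p_v(t;b)}{\ln t}\le-\frac12 .
\ee
In particular, if $\min(\alpha,d)<2$, then almost surely $p_v(t;b)/P(t;b)\le t^{-(H-1/2)+o(1)}\to0$.}

\section{Two-time correlation function and averaged persistence}

\subsection{Correlation function and moments}

Extend $y$ and $B$ to negative times. Since $v$ is stationary, $x$ has stationary increments. Given $y$, the process $x$ is centred Gaussian, with covariance
\be
\Gamma(s,u)=\min(s,u)+\int_0^s\!\!\int_0^uR(y(s')-y(u'))\,du'ds',\qquad s,u\ge0 .
\ee
This is nonnegative and nondecreasing in each argument. With $r(s)=\E R(y(s))$,
\be
C(t)=t+2\int_0^t(t-s)\,r(s)\,ds .
\label{C}
\ee
Integration against the Gaussian density $g_s$ of $y(s)$ gives, as $s\to\infty$,
\[
r(s)\sim\begin{cases}
s^{-\alpha/2}\,\E|y(1)|^{-\alpha}, & \alpha<d,\\
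\tfrac12|S^{d-1}|\,(2\pi s)^{-d/2}\ln s, & \alpha=d,\\
(2\pi s)^{-d/2}\int R, & \alpha>d.
\end{cases}
\]
For $\beta>2$, the Green function of $y$ gives $\int_0^\infty r=2\kappa/(d-2)$. Substitution in (\ref{C}) yields the middle column of the table. Thus $C$ is regularly varying with index $2H$.

We shall also need a pathwise bound. If $|y|\le\rho$ on $[0,t]$ and $\rho\ge1$, then
\be
\Gamma(t,t)\gtrsim t+t^2\rho^{-\beta}.
\label{conf}
\ee
The exponent $\alpha$ follows from $R\ge(a+2\rho)^{-\alpha}$ along the path. For the exponent $d$, cover the ball by $O(\rho^d)$ unit cubes, keep only pairs of times spent in the same cube, and apply Cauchy-Schwarz.

Write $R(z)=\int e^{iq\cdot z}S(dq)$. For a symmetric set $I$ of wave vectors, let $v_I$ be the part of $v$ with $q\in I$. Disjoint sets give independent fields. Put $x_I(t)=\int_0^tv_I(y(s))ds$. Its variance is
\be
C_I(t)=2\int_I\int_0^t(t-s)e^{-s|q|^2/2}\,ds\,S(dq)\asymp\int_I\min(t^2,t/|q|^2)\,S(dq).
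\label{CI}
\ee
The ratios $C_I(t)/t$ and $C(t)/t$ are nondecreasing.

\medskip
\noindent{\bf Lemma 1.} {\it Uniformly in $I$, $t$ and $p\ge4$, $\ \|\max_{s\le t}|x_I(s)|\|_p\lesssim p\sqrt{C_I(t)}$. Hence the maximum exceeds $\lambda\sqrt{C_I(t)}$ with probability $O(e^{-c\lambda})$. The same holds for $x$ and $C$.}

\smallskip
\noindent{\it Proof.} Let $F(q)=\int_0^te^{iq\cdot y(s)}ds$, so that $|F|\le t$. It\^o's formula for $e^{iq\cdot y}$ and the Burkholder inequality give $\|F\|_p\lesssim|q|^{-2}+\sqrt{pt}/|q|$. Together these give $\|F\|_p^2\lesssim p\min(t^2,t/|q|^2)$.

Given $y$, $x_I(t)$ is Gaussian with variance $\int_I|F|^2dS$. Minkowski's inequality and (\ref{CI}) therefore give $\|x_I(t)\|_p\lesssim p\sqrt{C_I(t)}$. The largest of the $2^k$ increments over the dyadic intervals of length $2^{-k}t$ then has $L^p$ norm $\lesssim 2^{k/p-k/2}p\sqrt{C_I(t)}$. Summing over $k$ bounds the maximum. The term $B$ satisfies the same bounds with variance $t$. $\square$

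\subsection{Scaling limit and expected maximum}

We show that $x(t\,\cdot)/\sqrt{C(t)}$ converges in law to $\Delta$. Limits of this type are known \cite{KS,Wang,GB}. We include the argument because we need the marginal lines too. Lemma 1 gives tightness and uniform integrability of the maximum, so it suffices to find the limit of $\Gamma(ts,tu)/C(t)$.

Suppose $\beta<2$. By Brownian scaling we may replace $R(y-y')$ by $R(\sqrt t\,(y-y'))$ and integrate over times of order one. For $\alpha<d$, the kernel $R(\sqrt t\,z)/r(t)$ converges to a multiple of $|z|^{-\alpha}$ and is dominated by one. For $d=1\le\alpha$, it converges weakly on compact sets to $\sqrt{2\pi}\,\delta(z)$, and $L$ is continuous with compact support. Since $C(t)\sim t^2r(t)/[H(2H-1)]$, we obtain (\ref{lim}) with the stated normalization.

Suppose $\beta\ge2$, and cut $[0,t]$ into $n$ equal blocks. Then $\Gamma(t,t)$ is a sum of $n$ independent copies of $\Gamma(t/n,t/n)$, plus a nonnegative remainder. The remainder has mean $C(t)-nC(t/n)=o(C(t))$. By Lemma 1 the sum has variance $\lesssim nC(t/n)^2\le C(t)^2/n$. Letting $t\to\infty$ and then $n\to\infty$ gives $\Gamma(t,t)/C(t)\to1$ in $L^1$. Stationarity of increments and polarization give the limit $\min(s,u)$.

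In all cases $m(t)\sim\mu\sqrt{C(t)}$. By stationarity of increments,
\[
m(t+h)-m(t)=\E\Big(M(h)-\max_{-t\le s\le0}x(s)\Big)_+ ,
\]
which is nonincreasing in $t$. So $m$ is concave, and the monotone density theorem \cite[Thm.~1.7.2]{BGT} gives (\ref{J}). In particular $J(t)\gtrsim1/t$ and $J(t/2)\lesssim J(t)$ for $t\ge1$.

\subsection{An identity and the upper bound}

Let $Z=M-x$. Reverse time at $t$, and replace $v$ by $-v(y(t)+\cdot)$. This preserves the law of the model, and shows that
\be
\big(Z(t),\,v(y(t))\big)\overset{\rm law}{=}\big(M(t),\,-v(0)\big).
\label{rev}
\ee
Apply It\^o's formula to $\phi(Z)$, with $\phi(z)=(b-z)_+^2/(2b)$. This is allowed because $\phi'$ is Lipschitz. The measure $dM$ is carried by $\{Z=0\}$, and $\phi'(0)=-1$. Taking expectations and using (\ref{rev}), we get
\be
\frac1{2b}\int_t^{t+h}\!P(s;b)\,ds=m(t+h)-m(t)+\E\phi(M(t+h))-\E\phi(M(t))-\int_t^{t+h}\!W(s)\,ds,
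\label{id}
\ee
where
\[
W(s)=\E\big[-v(0)\,(1-M(s)/b)_+\big].
\]

Given $y$ and $B$, both factors in $W$ are nonincreasing functions of $v$, and the first has mean zero. Pitt's theorem \cite{Pitt} states that two nonincreasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated. Applied through Riemann sums, it gives $W\ge0$.

Also $\E\phi(M(t))$ is nonincreasing in $t$. The right side of (\ref{id}) is therefore at most $m(t+h)-m(t)$. Since $P(\cdot\,;b)$ is right-continuous, letting $h\to0$ proves (\ref{up}).

\subsection{The velocity felt by a surviving walker}

For the lower bound we must control $W$. Truncating $v(0)$ would cost a factor $\sqrt{\ln t}$. The next lemma avoids this loss.

\medskip
\noindent{\bf Lemma 2.} {\it For $t\ge1$, $\ \E\big[(-v(0))_+^2;\,M(t)<1\big]\lesssim J(t)$.}

\smallskip
\noindent{\it Proof.} Put $T_k=2^k$ and $\epsilon=(1-H)/6$. Call a scale $k\ge1$ regular if the following hold:
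\begin{align*}
{\rm(a)}\quad&\Gamma(T_k,T_k)\ge T_k^{2H-\epsilon},\qquad \int_0^{T_{k+1}}\!R(y(s))\,ds\le T_k^{2H-1+\epsilon},\\
&\Gamma(T_l,T_{k+1})\le T_l\,T_k^{2H-1+\epsilon}\quad(0\le l\le k+1);\\
{\rm(b)}\quad&x(T_k)\ge-T_k^{H+\epsilon},\qquad v(0)\ge-T_k^{\epsilon}.
\end{align*}

Each condition fails with probability $O(T_k^{-A})$, for every $A$. For (b) this follows from Lemma 1 and the Gaussian tail. For the first part of (a), use (\ref{conf}) with $\rho=T_k^{1/2+\delta}$ and $\delta$ small. For the rest of (a), note that $\E R(z+y(s))\le r(s)$ by the spectral representation. The Markov property then gives, for integer $p$,
\[
\E\Big(\int_0^TR(y(s))\,ds\Big)^p\le p!\,\Big(\int_0^Tr\Big)^p,\qquad \int_0^Tr\le\frac{C(2T)}{2T}=T^{2H-1+o(1)}.
\]
Splitting at $u$ gives the same bound on the $L^p$ norm of $\int_0^TR(y(s)-y(u))ds$, up to a factor two. Now integrate over $u\le T_l$, and use Markov's inequality and a union bound over $l$.

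Let $k^*$ be the last irregular scale, with $k^*=0$ if there is none. Then $-v(0)\le T_{k^*+1}^\epsilon$. It therefore suffices to prove
\be
\P(k^*=k,\ M(t)<1)\lesssim T_k^{-1}J(t).
\label{last}
\ee
For $k=0$ this is (\ref{up}). If $T_{k+1}>t/2$, the left side is $\lesssim T_k^{-2}\lesssim T_k^{-1}J(t)$. So let $k\ge1$ and $T_{k+1}\le t/2$.

\smallskip
{\it Case 1: (a) fails at $k$.} This event depends only on $y$ up to time $T_{k+1}$. By stationarity of $v$, it is independent of the increments of $x$ after that time. Since $k+1$ is regular, survival forces $x(T_{k+1}+s)-x(T_{k+1})<2T_{k+1}$ for $s\le t/2$. By (\ref{up}) the contribution is
\[
\lesssim T_k^{-2}\,P(t/2;2T_{k+1})\lesssim T_k^{-1}J(t).
\]

{\it Case 2: (b) fails at $k$.} Then $\eta>T_k^{\epsilon/2}$ for one of the two variables
\[
\eta=-x(T_k)/T_k^{H+\epsilon/2},\qquad \eta=-v(0).
\]
Treat each separately, and condition on a path $y$ satisfying (a) at all scales $i>k$. Then $\eta$ is centred Gaussian with bounded variance, and
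\be
{\rm Cov}(x(s),\eta)\ge-T_k\,T_i^{2H-1+\epsilon}\qquad(i>k,\ s\le T_{i+1}).
\label{cov}
\ee
Tilting the measure by $e^\eta$ would push $x$ away from the wall by an unbounded amount. We cancel this push using the larger scales. Fix an integer $D\ge2/(1-H)$ and set
\[
\zeta=\eta+\sum_{i\ge Dk,\ T_i\le t}T_k\,T_i^{2\epsilon-1}\,x(T_i).
\]
Since $3\epsilon=(1-H)/2$,
\be
\sum_{i\ge Dk}T_k\,T_i^{2\epsilon-1}\,T_i^{H+\epsilon}\lesssim T_k^{1-D(1-H)/2}\le1 .
\label{sum}
\ee
By (a), $x(T_i)$ has conditional standard deviation at most $T_i^{H+\epsilon/2}$. Hence (\ref{sum}) bounds the variance of $\zeta$. By (b) at the scales $i>k$, it also shows that $\zeta\ge T_k^{\epsilon/2}-O(1)$ on the event under consideration.

Let $s\le t$. If $s\in[T_i,T_{i+1}]$ with $i\ge Dk$, the $i$th term of the sum contributes at least
\[
T_kT_i^{2\epsilon-1}\Gamma(T_i,T_i)\ge T_kT_i^{2H-1+\epsilon}
\]
to ${\rm Cov}(x(s),\zeta)$. This cancels (\ref{cov}), and the other terms are nonnegative. If $s\le T_{Dk}$, (\ref{cov}) gives ${\rm Cov}(x(s),\zeta)\ge-T_k^{D+1}$. This last bound thus holds for all $s\le t$.

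The Cameron-Martin formula now gives
\begin{align*}
\E\big[e^\zeta;M(t)<1\,\big|\,y\big]&=e^{{\rm Var}\,\zeta/2}\;\P\big(x(s)+{\rm Cov}(x(s),\zeta)<1\ \ \forall s\le t\,\big|\,y\big)\\
&\lesssim\P\big(M(t)<1+T_k^{D+1}\,\big|\,y\big).
\end{align*}
Average over $y$ and use (\ref{up}). The contribution of Case 2 is $\lesssim\exp(-T_k^{\epsilon/2})\,T_k^{D+1}J(t)$. This proves (\ref{last}). $\square$

\subsection{The lower bound}

Let $t\ge1$ and $b\le1$. For $s\ge t$, Cauchy-Schwarz, Lemma 2 and (\ref{up}) give
\[
W(s)\le\E\big[(-v(0))_+;M(t)<b\big]\lesssim\sqrt{J(t)P(t;b)}\lesssim\sqrt b\,J(t).
\]
Also $\E\phi(M(t))\le\frac b2P(t;b)\le b^2J(t)$.

Take $h=b$ in (\ref{id}). The left side is at most $P(t;b)/2$, and $m(t+b)-m(t)\ge bJ(t+b)$. This proves (\ref{low}).

Since $J$ is right-continuous, (\ref{amp}) follows. Since $J(t+b)\sim J(t)$, we get $P(t;b)\asymp J(t)$ for small fixed $b$. Monotonicity in $b$ and (\ref{up}) extend this to every $b$. Theorem 1 is proved.

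\section{Persistence in a single sample}

If $H=1/2$, Theorem 2 follows from Theorem 1 by Markov's inequality and Borel-Cantelli along $t=2^n$. From now on $H>1/2$, so that $\beta<2$.

\subsection{Opposite fields}

For $0<\ell<\ell'$, put $Q_v(\ell,\ell')=\P^v(x(s)<0\ \text{for all}\ s\in[\ell,\ell'])$.

\medskip
\noindent{\bf Lemma 3.} {\it $\E\big[Q_v(\ell,\ell')\,Q_{-v}(\ell,\ell')\big]\le\ell/\ell'$.}

\smallskip
\noindent{\it Proof.} Let $D_u$ be the event that $x(u+s)<x(u)$ whenever $\ell\le|s|\le\ell'$. Given $v$, the process $x(-s)$, $s\ge0$, is a walker in the field $-v$, independent of the forward walker. So the expectation equals $\P(D_0)$. The events $D_u$ for $u=0,\ell,\dots,\lfloor\ell'/\ell\rfloor\ell$ are disjoint and equally likely. $\square$

\smallskip
This counting is of the kind behind Molchan's two-sided exponent for fBm \cite{Mol}. Here it says that $v$ and $-v$ cannot both favour survival. Since they have the same law, each should bear half the cost. To make this an almost sure statement, we divide time into blocks governed by nearly independent parts of the field.

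\subsection{Blocks}

Set
\[
t_n=e^{n^2},\qquad s_n=n^8t_n,\qquad h_n=n^{13}t_n^H,
\]
and take $n$ large throughout. Call a sequence of events, or of numbers, negligible if its size is $O(e^{-cn^3})$ for some $c>0$. By Markov's inequality and Borel-Cantelli, events negligible under $\P$ are negligible under $\P^v$ for almost every $v$.

Let $v_{\tau,\tau'}$ and $x_{\tau,\tau'}$ denote $v_I$ and $x_I$ for the band $I=\{\tau<|q|^{-2}\le\tau'\}$. By (\ref{CI}), the wave vectors with $|q|^{-2}\le\tau$, together with $B$, contribute a variance $\lesssim TC(\tau)/\tau$ at time $T$. Those with $|q|^{-2}>\tau'$ contribute $\lesssim T^2C(\tau')/\tau'^2$. Also $\sqrt{C(s)}\lesssim n\,s^H$ for $2\le s\le e^{2n^2}$. For $T,\tau,\tau'$ in this range, Lemma 1 shows that, outside a negligible event,
\begin{align}
\max_{s\le T}|x(s)|&\le n^4\,T^H,\label{b1}\\
\max_{s\le T}|x(s)-x_{\tau,\tau'}(s)|&\le n^4\big(T^{1/2}\tau^{H-1/2}+T\,\tau'^{\,H-1}\big).\label{b2}
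\end{align}

Fix an integer $K\ge\max\{1/(H-\frac12),\,2/(1-H)\}$. Let $w_n=v_{\tau,\tau'}$ with $\tau=t_ne^{-Kn}$ and $\tau'=t_ne^{Kn}$. The bands of $w_n,w_{n+K},w_{n+2K},\dots$ are disjoint, so these fields are independent. By (\ref{b1}) and (\ref{b2}), the following hold outside a negligible event:
\begin{enumerate}
\item[(i)] in a prescribed time window of length $2s_n$, $x$ moves by $o(h_n)$;
\item[(ii)] on $[0,t_{n+1}]$, $x(s)$ differs from $\int_0^sw_n(y(u))du$ by $o(h_n)$.
\end{enumerate}

Define
\[
f_n(z)=\P^v\Big(\int_0^sw_n(z+y(u))\,du<h_n\ \ \forall s\le t_{n+1}/2\Big),\qquad U_n(v)=\int g_{s_n}(z)f_n(z)\,dz .
\]
The block probability $U_n(v)$ depends on $w_n$ alone.

\medskip
\noindent{\bf Lemma 4.} {\it There is a constant $c_1\ge1$ such that, almost surely,
\[
p_v(t_{n+1};b)\le c_1\,U_n(v)\,p_v(t_n;b)+\text{negligible}.
\]}

\noindent{\it Proof.} By (i) and (ii), survival up to $t_{n+1}$ implies, outside a negligible event, that $\int_{s_n}^{s_n+s}w_n(y(u))du<h_n$ for all $s\le t_{n+1}/2$. Given $v$ and the path up to $t_n$, this has probability $\int g_{s_n-t_n}(z-y(t_n))f_n(z)dz$.

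At negligible cost we may restrict to $|y(t_n)|\le n^2\sqrt{t_n}$ and $|z|\le n^2\sqrt{s_n}$. In this region
\[
\frac{g_{s_n-t_n}(z-y(t_n))}{g_{s_n}(z)}\le2^{d/2}e^{z\cdot y(t_n)/s_n}\le2^{d/2}e. \qquad\square
\]

\medskip
\noindent{\bf Lemma 5.} {\it Almost surely, $U_n(v)\,U_n(-v)\le e^{-2n+o(n)}$.}

\smallskip
\noindent{\it Proof.} Put $\ell_n=t_ne^{n^{2/3}}$ and $Q_n(v)=Q_v(\ell_n,t_{n+1}/2)$. We show that, almost surely for large $n$,
\be
U_n(v)\lesssim e^{n^{2/3}}Q_n(v)+\text{negligible}.
\label{UQ}
\ee
The idea is to find a time at which the walker can cheaply be far below zero and back near $y=0$.

For a large constant $G$ and integers $1\le i\le\sqrt n$, put $u_i=n^{2Gi}s_n$. Let $X_i=x_{\tau,\tau'}(u_i)$ with $\tau=n^{-G}u_i$ and $\tau'=n^Gu_i$. These bands are disjoint. Put $e_i=n^{-3}u_i^H$. By (\ref{b2}) we can choose $G$ so that $e_i\ge3h_n$ and, outside a negligible event,
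\be
|x(u_i)-X_i|\le e_i\quad\text{for all }i.
\label{Xi}
\ee

Let $A_i=\{|y(u_i)|\le\sqrt{s_n}\}$. Then $\P(A_i)\gtrsim(s_n/u_i)^{d/2}\ge e^{-n^{2/3}}$, so negligible events remain negligible given $A_i$.

Outside a negligible event, $|y|\le n^2\sqrt{u_i}$ on $[0,u_i]$. For such a path, (\ref{conf}) shows that the centred Gaussian variable $x(u_i)$ has standard deviation $\gtrsim n^{-2}u_i^H=ne_i$. So $\P(x(u_i)<-3e_i\mid A_i)\ge\frac12-o(1)$, uniformly in $i$. By (\ref{Xi}), the variables
\[
Y_i=\P^v(X_i<-2e_i\mid A_i)\in[0,1]
\]
have mean at least $\frac12-o(1)$. Each is therefore at least $1/4$ with probability at least $1/4$. They are independent, since they depend on disjoint bands. As $(3/4)^{\lfloor\sqrt n\rfloor}$ is summable, almost surely for all large $n$ some $i$ has $Y_i\ge1/4$.

For this $i$, consider the event that $A_i$ occurs, that $X_i<-2e_i$, and that
\[
\int_{u_i+2s_n}^{u_i+2s_n+s}w_n(y(u))\,du<h_n\qquad\text{for all }s\le t_{n+1}/2 .
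\]
If $|z'|\le\sqrt{s_n}$, then $g_{2s_n}(z-z')\gtrsim g_{s_n}(z)$ for all $z$. By the Markov property, the event has $\P^v$-probability $\gtrsim e^{-n^{2/3}}U_n(v)$.

Now remove the exceptional events in (\ref{Xi}), (i) and (ii), for all $i$ at once. Their union is negligible. On what remains, $x(u_i)<-3h_n$, and $x<-2h_n+o(h_n)<0$ on $[u_i+2s_n,\,u_i+2s_n+t_{n+1}/2]$. This interval contains $[\ell_n,t_{n+1}/2]$, which proves (\ref{UQ}).

The same bound holds for $-v$. By Lemma 3 and Borel-Cantelli, almost surely for large $n$,
\[
Q_n(v)Q_n(-v)\le2n^2\ell_n/t_{n+1}=e^{-2n+o(n)} .
\]
Multiplying the two bounds (\ref{UQ}) proves the lemma. $\square$

\subsection{Proof of Theorem 2}

Let $\xi_n(v)=\min\{2,-n^{-1}\ln U_n(v)\}\in[0,2]$. By Lemma 5, $\xi_n(v)+\xi_n(-v)\ge2-o(1)$ almost surely. The two terms have the same law, so Fatou's lemma gives $\liminf\E\xi_n\ge1$.

The $\xi_n$ are bounded, and independent along each residue class modulo $K$. Hoeffding's inequality and Borel-Cantelli give, almost surely,
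\be
\sum_{k<n}k\,\xi_k\ge\frac{n^2}2-o(n^2).
\label{lln}
\ee

Iterate Lemma 4, using $U_k\le e^{-k\xi_k}$. Since $\prod_{k\le n}c_1e^{-k\xi_k}\ge e^{-n(n+1)}$, the negligible terms divided by this product are summable. Hence, with a finite constant $c(v)$,
\[
p_v(t_n;b)\le c(v)\,c_1^n\exp\Big(-\sum_{k<n}k\,\xi_k\Big)\le t_n^{-1/2+o(1)}
\]
by (\ref{lln}). Finally, $p_v$ is nonincreasing in $t$ and $\ln t_{n+1}/\ln t_n\to1$, so the bound holds for all large $t$. The statement about $p_v/P$ follows from Theorem 1. $\square$

\section{Remarks and conclusion}

The averaged persistence is of order $\sqrt{C(t)}/t$ in the whole $(d,\alpha)$ phase diagram, including its boundaries. Close to the wall the amplitude is given by (\ref{amp}), and it is fully explicit when $H=1/2$. At the triple point $\alpha=d=2$, for example,
\[
\lim_{b\to0}P(t;b)/b\sim\ln t/\sqrt{\pi t}.
\]

The relation $\theta=1-H$ holds although, for $H>1/2$, the walker does not converge to fBm. Indeed the conditional variance $V$ of $\Delta(1)$ is not constant, because it is large when $y$ stays in a small ball. Hence $\E\Delta(1)^4=3\E V^2>3$.

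For $\min(\alpha,d)<2$, the exponent $\theta$ is not that of a typical sample. This includes the case $d=1$, $\alpha>1$, which has the averaged exponent $1/4$ of the original MdM model. By Theorem 2, an average over any fixed finite number of samples is eventually at most $t^{-1/2+o(1)}$. We have no estimate of the crossover time, so this does not conflict with the finite-time simulations of \cite{Red,RD}. A gap between quenched and averaged exponents was found by Mallein and Mi{\l}o\'s \cite{MaMi} in a different problem, Brownian motion above a random wall.

Two questions remain open. For fixed $b\le1$, we have shown that all limit points of $P(t;b)/[2bJ(t)]$ lie in $[1-c\sqrt b,\,1]$, but not that this ratio converges. For a single sample, we have bounded the decay exponent below by $1/2$, but have not shown that it exists or found its value.

\begin{thebibliography}{99}
\bibitem{MM} G. Matheron and G. de Marsily, Water Resour. Res. {\bf 16}, 901 (1980).
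\bibitem{Red} S. Redner, Phys. Rev. E {\bf 56}, 4967 (1997).
\bibitem{Maj} S. N. Majumdar, Phys. Rev. E {\bf 68}, 050101(R) (2003).
\bibitem{RD} S. Roy and D. Das, {\it Motion of a random walker in a quenched power law correlated velocity field}, arXiv:cond-mat/0511008.
\bibitem{Mol} G. M. Molchan, Commun. Math. Phys. {\bf 205}, 97 (1999).
\bibitem{Mon} C. M\"onch, {\it Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion}, arXiv:2607.21374.
\bibitem{HN} E. Hashorva and S. Novikov, {\it Sharp persistence asymptotics for fractional Brownian motion}, arXiv:2612.33510.
\bibitem{CGPS} F. Castell, N. Guillotin-Plantard, F. P\`ene and B. Schapira, Electron. Commun. Probab. {\bf 18}, no. 33 (2013).
\bibitem{CGW} F. Castell, N. Guillotin-Plantard and F. Watbled, ALEA {\bf 13}, 79 (2016).
\bibitem{AGP} F. Aurzada, N. Guillotin-Plantard and F. P\`ene, Stochastic Process. Appl. {\bf 128}, 1750 (2018).
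\bibitem{KS} H. Kesten and F. Spitzer, Z. Wahrsch. Verw. Gebiete {\bf 50}, 5 (1979).
\bibitem{Wang} W. Wang, Probab. Theory Relat. Fields {\bf 126}, 203 (2003).
\bibitem{GB} Y. Gu and G. Bal, {\it An invariance principle for Brownian motion in random scenery}, arXiv:1306.6386.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular Variation} (Cambridge University Press, 1987).
\bibitem{Pitt} L. D. Pitt, Ann. Probab. {\bf 10}, 496 (1982).
\bibitem{MaMi} B. Mallein and P. Mi{\l}o\'s, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 54}, 1877 (2018).
\end{thebibliography}

\end{document}
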